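\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\ang}[1]{\langle #1\rangle}

\begin{document}

\title{Exact Sequence Reconstruction for $q$-ary Deletion Channels at Every Minimum Distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $N_q(n,d,t)$ be the largest size of the intersection of two deletion balls of radius $t$ whose centers are $q$-ary sequences of length $n$ at Levenshtein distance at least $d$. A codeword of a $(d-1)$-deletion-correcting code is determined by any $N_q(n,d,t)+1$ distinct outputs of a $t$-deletion channel. Formulas valid for every $t$ were known only for $d\le2$. For $d=2$ and $q\ge4$ the formula is due to Wang, Li, and Fu, and holds for sufficiently large $n$.

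In this paper, we determine $N_q(n,d,t)$ exactly for all $q\ge2$ and $t\ge d\ge2$, provided that $n\ge K^dt$, where $K$ is an absolute constant. We also construct extremal pairs. The case $d=2$ proves the conjecture of Wang, Li, and Fu that their formula holds once $n$ exceeds a constant multiple of $tq$. The case $q=2$ proves the conjecture of Pham, Goyal, and Kiah that $N_2(n,d,t)=N_2(n-1,d,t)+N_2(n-2,d,t-1)$ for large $n$.
\end{abstract}

\section{Introduction}

\IEEEPARstart{I}{n} the sequence reconstruction problem of Levenshtein~\cite{L1}, one codeword is sent through several noisy channels, and the receiver must identify it from the distinct outputs. The model describes storage media that return many noisy reads of the same data, such as DNA storage and racetrack memory.

Let $\Sigma_q=\{0,\dots,q-1\}$. For $\bx\in\Sigma_q^n$, the \emph{deletion ball} $D_t(\bx)$ consists of the subsequences of $\bx$ of length $n-t$, and $D_q(n,t)$ denotes its largest possible size. The \emph{Levenshtein distance} $d_L(\bx,\by)$ is the least $t$ for which $D_t(\bx)$ and $D_t(\by)$ meet. The number of channels needed for codes of minimum distance $d$ is one more than
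\[
N_q(n,d,t)=\max\{|D_t(\bx)\cap D_t(\by)|:\bx,\by\in\Sigma_q^n,\ d_L(\bx,\by)\ge d\}.
\]

Levenshtein~\cite{L1,L2} found $N_q(n,1,t)$. The case $d=2$ was solved by Gabrys and Yaakobi~\cite{GY} for $q=2$, and by Wang, Li, and Fu for $q=3$~\cite{WLF3} and then for every $q$ and sufficiently large $n$~\cite{WLF}. The last paper conjectures that its formula holds for $n>ktq$ with $k$ constant, and leaves $d\ge3$ open. For general $d$, Pham, Goyal, and Kiah~\cite{PGK} proved that $N_2(n,d,t)\sim\binom{2d}{d}n^{t-d}/(t-d)!$, and conjectured that $N_2(n,d,t)$ eventually satisfies the same recurrence as $D_2(n,t)$. Sun and Ge~\cite{SG} obtained this leading term for every $q$, together with the bound $\binom{2d}{d}\binom{n-d}{t-d}$. For $t>d\ge3$, the only exact formula that we know of is $N_2(n,3,4)=20n-166$, due to Wang, Fang, Li, and Fu~\cite{WFLF}, who also gave a lower bound on $N_2(n,3,t)$.

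We determine $N_q(n,d,t)$ for every $q$ and $d$. To state the result, put
\[
\phi=1+z+\dots+z^{q-1},\qquad s=1/\phi .
\]
For $q\ge3$, let
\begin{align}
V_d&=\sum_{\substack{i,j,l\ge0\\ \max\{2i+j,\,i+2j\}+3l\le3d-1}}\frac{(i+j+l)!}{i!\,j!\,l!}\,s^{i+j+l}z^{3d-1-i-j-l},\nonumber\\
G_0&=V_d-sz^qV_{d-1}-\tfrac12(z^{q-1}+z^q)\bigl(V_d-sz^2V_{d-1}-z^{3d-1}\bigr),\nonumber\\
G_\ell&=z^{3d-4}+(s+z)^\ell\bigl(G_0-z^{3d-4}\bigr),\qquad F_{q,d}=G_{q-3}.\label{eq:Fq}
\end{align}
For $q=2$, define Laurent polynomials in $\omega$ by
\begin{equation}
P_{-1}=1,\qquad P_0=\omega+\omega^{-1},\qquad P_r=(\omega+s\omega^{-1})P_{r-1}+zP_{r-2}.\label{eq:P}
\end{equation}
Write $\overline P(\omega)=P(\omega^{-1})$, let $\Lambda$ be the linear map that replaces $\omega^{2j}$ by $z^{|j|}$, and set
\begin{equation}
F_{2,d}=s^{2d}z^d\,\Lambda\bigl(P_{d-1}\overline{P}_{d-1}\bigr).\label{eq:F2}
\end{equation}
Our main result (Theorem~\ref{thm:main}) gives an absolute constant $K$ such that, for all $q\ge2$, $t\ge d\ge2$, and $n\ge K^dt$,
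\begin{equation}
N_q(n,d,t)=[z^t]\,\frac{F_{q,d}\,\phi^{\,n-t}}{1-z}.\label{eq:main}
\end{equation}
Here a monomial $s^\alpha z^\beta$ of $F_{q,d}$ with $\alpha\le n-t$ contributes $D_q(n-\alpha-\beta,t-\beta)$. Both conjectures above follow. For $t=d+1$, the formula reads
\begin{equation}
N_q(n,d,d+1)=
\begin{cases}
\binom{2d}{d}\Bigl(n-\frac{5d}{2}+\frac{2d}{d+1}\Bigr),&q\ge3,\\[2mm]
\binom{2d}{d}\Bigl(n-3d+\frac{2d}{d+1}-\frac{(d-1)^2}{2d-1}\Bigr),&q=2.
\end{cases}\label{eq:dplus1}
\end{equation}
The threshold on $n$ does not depend on $q$, and its linear growth in $t$ is necessary (Remark~\ref{rem:sharp}). We have not optimized its dependence on $d$.

The proof first bounds the intersection at radius $t$ in terms of the intersections at radii $d$ and $d+1$. This step refines the decomposition of Sun and Ge~\cite{SG} by one order and makes it uniform in $t$ and $q$. We then find all pairs that are optimal at these two radii, and compare them exactly. For $q\ge3$, our extremal pairs extend those of~\cite{WLF} from $d=2$ to all $d$. For $q=2$, they are a balanced version of the pairs in~\cite{PGK,WFLF}.

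Section~\ref{sec2} fixes notation and recalls earlier results. Section~\ref{sec3} studies deletion balls and their intersections. Sections~\ref{sec4} and~\ref{sec5} prove the lower and upper bounds, and Section~\ref{sec6} concludes.

\section{Definitions and Preliminaries}\label{sec2}

Sequences are written in bold. We write $\bu\preceq\bx$ if $\bu$ is a subsequence of $\bx$. The \emph{leftmost embedding} of $\bu$ matches each symbol as early as possible, and $\bx/\bu$ is the suffix of $\bx$ that it leaves. Thus $\bu\bv\preceq\bx$ if and only if $\bv\preceq\bx/\bu$. A \emph{double} of $\bx$ is an index $p$ with $x_p=x_{p+1}$. A sequence is \emph{periodic} if it repeats a fixed ordering of $\Sigma_q$ cyclically.

Let $S_m(\bx,\by)$ be the set of common subsequences of length $m$, and let $S^e_m(\bx,\by)$ be the set of those that begin with the symbol $e$. For $\bx,\by\in\Sigma_q^n$ we have $D_t(\bx)\cap D_t(\by)=S_{n-t}(\bx,\by)$. Its size is unchanged by reversing both sequences or by renaming the symbols. We abbreviate ``longest common subsequence'' to LCS.

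\begin{theorem}[Hirschberg and Regnier~\cite{HR}]\label{thm:HR}
Every periodic $\bx\in\Sigma_q^n$ satisfies $|D_t(\bx)|=D_q(n,t)$.
\end{theorem}

Put $E(m,u)=D_q(m+u,u)$ for $m,u\ge0$, and $E(m,u)=0$ for $u<0$. Recording the gaps of leftmost embeddings in a periodic sequence shows that $E(m,u)$ counts the vectors in $\{0,\dots,q-1\}^m$ with sum at most $u$. For a power series $f=\sum_rf_rz^r$, define
\[
\ang{f}_{m,u}=[z^u]\frac{f\phi^m}{1-z}=\sum_{r\ge0}f_rE(m,u-r).
\]
Then $\ang{s^\alpha z^\beta}_{m,u}=E(m-\alpha,u-\beta)$ for $\alpha\le m$, and the right side of~\eqref{eq:main} is $\ang{F_{q,d}}_{n-t,t}$.

A common subsequence is \emph{maximal} if it is contained in no longer one. Let $C_{ij}=\binom{i+j}{i}$, with $C_{ij}=0$ if $i<0$ or $j<0$.

\begin{theorem}[Sun and Ge~\cite{SG}]\label{thm:SG}
Two sequences of lengths $k+i$ and $k+j$ have at most $C_{ij}$ maximal common subsequences of length $k$.
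\end{theorem}

We call $(\bx,\by)$ an \emph{$(i,j)$-pair} if $|\bx|=k+i$, $|\by|=k+j$, and no common subsequence is longer than $k$. Sequences of length $n$ at distance at least $d$ form a $(d,d)$-pair with $k=n-d$. Theorem~\ref{thm:SG} gives $|S_k(\bx,\by)|\le C_{ij}$, and we call the pair \emph{full} if equality holds. Its \emph{excess} is
\[
h(\bx,\by)=|S_{k-1}(\bx,\by)|-k\,|S_k(\bx,\by)|.
\]

Throughout, $t\ge d\ge2$ are given, and
\[
C=\binom{2d}{d},\qquad B=\binom{2d-2}{d-1}=\frac{d\,C}{4d-2},\qquad \Omega=2dC-2\binom{2d}{d+1}.
\]
The largest excess of a long full $(d,d)$-pair will turn out to be
\begin{equation}
h^*=\begin{cases}-\Omega+(2d-1)B,&q\ge3,\\ -\Omega-(2d-2)(C/2-B),&q=2.\end{cases}\label{eq:hstar}
\end{equation}
Consider the $C$ lattice paths from $(d,d)$ to $(0,0)$ with steps $\sI=(-1,0)$ and $\sJ=(0,-1)$. Exactly $\binom{2d-l}{d}$ of them pass through $(l,0)$, and $\sum_{l\ge1}\binom{2d-l}{d}=\binom{2d}{d+1}$. Hence $\Omega$ is the total number of steps, over all paths, that start off the axes. Counting also the occurrences of $\sI\sJ$, we obtain
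\begin{equation}
\sum_{i,j=1}^dC_{d-i,d-j}C_{ij}=\Omega,\qquad \sum_{i,j=1}^dC_{d-i,d-j}C_{i-1,j-1}=(2d-1)B.\label{eq:paths}
\end{equation}

We use the following conventions for constants. The symbol $O(Z)$ denotes a quantity of absolute value at most $K_0^dZ$, where $K_0$ is absolute. In particular, the bound does not depend on $q$, $n$, or $t$. We call $m$ \emph{large} if $m\ge K_1^dt$ for a sufficiently large absolute constant $K_1$, which is chosen after the constants $K_0$. A power series is \emph{tame} if it is analytic and $O(1)$ on the disc $|z|\le\frac12$. Since $s=(1-z)/(1-z^q)$, we have $|s|\le2$ on this disc. By the maximum principle, a tame series divisible by $z^a$, with $a\le 3d$, remains tame after the division.

\section{Properties of Deletion Balls and Their Intersections}\label{sec3}

\subsection{Estimates for deletion balls}

\begin{lemma}\label{lem:est}
Let $m$ be large and $u\le t$, and write $E_r=E(m,u-r)$.
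\begin{enumerate}
\item $E_1\le(2t/m)E_0$.
\item If $f$ is tame, then $\ang f_{m,u}=f_0E_0+O(E_1)$ and $\ang f_{m,u}=f_0E_0+f_1E_1+O(E_2)$. If also $f_0\ge1$, then $\ang f_{m,u}\ge0$, strictly so when $u\ge0$.
\item If $0\le\kappa\le m$, then $E(m-\kappa,u)\le E_0-\kappa E_1+\binom{\kappa+1}{2}E_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e_v$ count the vectors in $\{0,\dots,q-1\}^m$ with sum $v$. A vector with sum $v-1$ has at least $m-v+1$ zeros. Raising one of them to $1$ produces each vector with sum $v$ at most $v$ times. Thus $(m-v+1)e_{v-1}\le ve_v$, and summing over $v\le u$ gives 1). Cauchy's estimate $f_r=O(2^r)$ and 1) give 2).

The identity $E(m,u)=\sum_{r=0}^{q-1}E(m-1,u-r)$ implies
\[
E(m-1,u)+E(m-1,u-1)\le E(m,u)\le E(m-1,u)+E(m,u-1).
\]
Iterating the left inequality gives $E(m-\kappa,u)\le E_0-\sum_{l=1}^\kappa E(m-l,u-1)$. Iterating the right one gives $E(m-l,u-1)\ge E_1-lE_2$. This proves 3).
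\end{proof}

The next lemma says that cutting a sequence into a bounded number of pieces creates few new subsequences.

\begin{lemma}\label{lem:cut}
Let $m$ be large, $u\le t$, and $\kappa=O(1)$. Let $\bw_0,\dots,\bw_\kappa$ have total length $m+u$. The number of tuples $(\bv_0,\dots,\bv_\kappa)$ of total length $m$ with $\bv_l\preceq\bw_l$ for all $l$ is at most $E(m,u)+4\kappa E(m,u-2)$.
\end{lemma}

\begin{proof}
Let $\Pi(u)$ be the largest possible number of tuples. By Theorem~\ref{thm:HR}, we may take the $\bw_l$ to be consecutive segments of one periodic sequence. Embed each $\bv_l$ leftmost in its segment. The set of used positions determines the tuple.

At most $E(m,u)$ of these sets have fewer than $q$ unused positions immediately before each used position. In any other set, some used position $p$ is immediately preceded by $q$ unused ones. Positions $p-q$ and $p$ carry the same symbol, so they lie in different segments. This leaves at most $\kappa q$ choices for $p$. For each choice, erasing the $q$ unused positions shows that there are at most $\Pi(u-q)$ tuples. Hence $\Pi(u)\le E(m,u)+\kappa q\,\Pi(u-q)$, and
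\[
\Pi(u)\le\sum_{r\ge0}(\kappa q)^rE(m,u-qr).
\]
Let $\epsilon=2t/m$. Since $\epsilon\le\frac12$, we have $q\epsilon^{q-2}\le2$. By Lemma~\ref{lem:est}, the term $r=1$ is at most $2\kappa E(m,u-2)$. Each later term is at most $2\kappa\epsilon^2\le\frac12$ times the previous one.
\end{proof}

\begin{lemma}\label{lem:one}
Let $m$ be large, $0\le u\le t$, $\bw\in\Sigma_q^{m+u}$, and $\mathcal V\subseteq D_1(\bw)$. Suppose that $|D_1(\bw)\setminus\mathcal V|\le m+u-\kappa$, where $0\le\kappa=O(1)$. Then the number of $\bv\in D_u(\bw)$ that are contained in no member of $\mathcal V$ is at most $E_0-\kappa E_1+O(E_2)$, where $E_r=E(m,u-r)$.
\end{lemma}

\begin{proof}
Mark a position $p$ if it is a double of $\bw$ or if deleting it gives a member of $\mathcal V$. The unmarked positions correspond bijectively to $D_1(\bw)\setminus\mathcal V$, so we can fix $\kappa$ marked positions.

Let $\bv$ be one of the sequences to be counted. If its leftmost embedding omits a marked position $p$, then $p$ must be a double, and the embedding omits $p+1$ as well. There are at most $\kappa E_2$ such $\bv$ for the fixed positions. Every other $\bv$ uses all $\kappa$ fixed positions, and is determined by its parts in the $\kappa+1$ segments that they cut out. By Lemma~\ref{lem:cut}, there are at most $E(m-\kappa,u)+O(E_2)$ of these. Now apply Lemma~\ref{lem:est}, part 3).
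\end{proof}

\subsection{A second-order bound for intersections}

\begin{lemma}\label{lem:lift}
Let $(\bx,\by)$ be an $(i,j)$-pair with $i,j\le d$, and let $A=|S_k(\bx,\by)|$. Let $m$ be large, $0\le u=k-m\le t$, and $E_r=E(m,u-r)$. If $H=O(1)$ is an integer with $h(\bx,\by)\le H$, then
\[
|S_m(\bx,\by)|\le AE_0+HE_1+O(E_2).
\]
Without any assumption on the excess, $|S_m(\bx,\by)|\le AE_0+O(E_1)$.
\end{lemma}

\begin{proof}
List $S_k(\bx,\by)$ as $\bw_1,\dots,\bw_A$, and put
\[
\mathcal V_l=D_1(\bw_l)\cap\bigcup_{l'<l}D_1(\bw_{l'}),\qquad \kappa_l=k-|D_1(\bw_l)\setminus\mathcal V_l|\ge0.
\]
Let $\mu$ be the number of maximal common subsequences of length $k-1$. Then $h(\bx,\by)=\mu-\sum_l\kappa_l$. By Theorem~\ref{thm:SG}, $A$ and $\mu$ are $O(1)$. Choose integers $0\le\kappa'_l\le\kappa_l$ with $\sum_l\kappa_l'=\max\{\mu-H,0\}$.

Every $\bv\in S_m(\bx,\by)$ lies in a maximal common subsequence. If it lies in some $\bw_l$ and $l$ is least, then it lies in no member of $\mathcal V_l$. We apply Lemma~\ref{lem:one} to each $\bw_l$, and Theorem~\ref{thm:SG} to the shorter maximal common subsequences. This gives
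\[
|S_m(\bx,\by)|\le\sum_{l=1}^A\bigl(E_0-\kappa'_lE_1+O(E_2)\bigr)+\mu E_1+\sum_{r\ge2}4^{d+r}E_r.
\]
The last sum is $O(E_2)$ by Lemma~\ref{lem:est}, which proves the first bound. The second follows by taking $H=\mu$.
\end{proof}

\subsection{Full pairs}

If $(\bx,\by)$ is a full $(i,0)$-pair, then $\by$ is its only LCS, and $-h(\bx,\by)$ is the number of doubles of $\by$. The same holds for $(0,j)$-pairs with $\bx$ in place of $\by$. All other full pairs are described recursively.

\begin{lemma}\label{lem:fork}
Let $(\bx,\by)$ be a full $(i,j)$-pair with $i,j\ge1$.
\begin{enumerate}
\item If $\bx=e\bx'$ and $\by=e\by'$, then every LCS begins with $e$, the pair $(\bx',\by')$ is a full $(i,j)$-pair, and
\[
h(\bx,\by)=h(\bx',\by')-|S^e_{k-1}(\bx',\by')|.
\]
\item If $x_1=a\ne b=y_1$, then $\bx=ab\bx''$ and $\by=ba\by''$, and every LCS begins with $a$ or $b$. Moreover, $(b\bx'',\by'')$ is a full $(i,j-1)$-pair, $(\bx'',a\by'')$ is a full $(i-1,j)$-pair, and
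\[
h(\bx,\by)=h(b\bx'',\by'')+h(\bx'',a\by'')-C_{ij}+\nu.
\]
Here $\nu\le C_{i-1,j-1}$ is the number of sequences in $S_{k-1}(\bx'',\by'')$ that begin with neither $a$ nor $b$, the empty sequence included when $k=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In 1), an LCS that does not begin with $e$ could be extended by prefixing $e$. Splitting by the first symbol gives
\[
|S_{k-1}(\bx,\by)|=|S_{k-2}(\bx',\by')|+C_{ij}-|S^e_{k-1}(\bx',\by')|,
\]
which is the stated identity.

In 2), an LCS that does not begin with $b$ avoids $y_1$, so there are at most $C_{i,j-1}$ of these. Hence at least $C_{i-1,j}$ LCSs begin with $b$. If $\alpha\ge1$ symbols precede the first $b$ in $\bx$, then at most $C_{i-\alpha,j}$ do so. As $j\ge1$, this forces $\alpha=1$ and equality. The same argument applies to $a$. The identity follows by splitting $S_{k-1}(\bx,\by)$ by the first symbol. Finally, $(\bx'',\by'')$ is an $(i-1,j-1)$-pair, which bounds $\nu$.
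\end{proof}

A pair as in part 2) is called a \emph{fork of type $(i,j)$}, and the two full pairs derived from it are its \emph{children}.

\section{Lower Bounds on $N_q(n,d,t)$}\label{sec4}

\subsection{Alphabets of size at least three}

Write $\Sigma_q=\{a,b,c,o_1,\dots,o_{q-3}\}$, and let
\[
\bX_d=(abc)^{d-1}ab,\qquad \bY_d=(bac)^{d-1}ba.
\]
Let $\bw^*$ denote the periodic sequence with period $(o_1,\dots,o_{q-3},c,a,b)$, of whatever length is required.

Embed a sequence over $\{a,b,c\}$ leftmost in $\bX_d$ and $\bY_d$. At each step, the three possible symbols advance the two positions by $(1,2)$, $(2,1)$, and $(3,3)$. Therefore
\[
V_d=\sum_l|S_l(\bX_d,\bY_d)|\,s^lz^{3d-1-l}.
\]
The definition of $V_d$ shows that no common subsequence is longer than $2d-1$, and that
\[
|S_{2d-1}(\bX_d,\bY_d)|=C,\qquad |S_{2d-2}(\bX_d,\bY_d)|=(2d-1)B+2\binom{2d-1}{d+1}.
\]
Common prefixes and suffixes do not change the distance, so $(\bp\bX_d\bw,\bp\bY_d\bw)$ is a full $(d,d)$-pair for all $\bp$ and $\bw$. Since $s\equiv1-z\pmod{z^2}$, we also obtain
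\begin{equation}
G_\ell\equiv V_d\equiv Cz^d+h^*z^{d+1}\pmod{z^{d+2}}.\label{eq:Gexp}
\end{equation}

We have $s+z=1+sz^q$, so $|s+z|^q\le3$ for $|z|\le\frac12$. Thus $G_\ell$ is tame for $\ell\le q-3$. By~\eqref{eq:Fq},
\[
G_{\ell+1}-G_\ell=sz^q(G_\ell-z^{3d-4}).
\]
This is $z^{q+d}$ times a tame series whose constant term is at least $C-1$. By Lemma~\ref{lem:est}, for large $m$ and $\tau\le t$,
\begin{equation}
\ang{G_0}_{m,\tau}\le\ang{G_1}_{m,\tau}\le\dots\le\ang{G_{q-3}}_{m,\tau},\label{eq:mono}
\end{equation}
with equality throughout if $\tau<q+d$.

\begin{lemma}\label{lem:ternary}
Let $\bp$ consist of $\ell\le q-3$ distinct symbols, and let $\bw$ be arbitrary. Let $m\ge\ell+2d$ and $\tau=\ell+3d-1+|\bw|-m$. Then
\[
|S_m(\bp\bX_d\bw,\bp\bY_d\bw)|\le\ang{G_\ell}_{m,\tau}.
\]
Equality holds for $\bp=(o_{q-2-\ell},\dots,o_{q-3})$ and $\bw=\bw^*$.
\end{lemma}

\begin{proof}
\emph{1) The case $\ell=0$.} Write $\bv\in S_m(\bX_d\bw,\bY_d\bw)$ as $\bv'e\bv''$, where $\bv'$ is the longest prefix that is a common subsequence of $\bX_d$ and $\bY_d$. One of the two suffixes left by $\bv'e$ equals $\bw/e$, and the other ends with $\bw/e$. So the only condition on $\bv''$ is $\bv''\preceq\bw/e$. If $|\bv'|=l$ and $e$ is the $r$th symbol to appear in $\bw$, then the number of choices for $\bv''$ is at most
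\begin{equation}
\ang{s^lz^{3d-1-l}\cdot sz^{r-1}}_{m,\tau},\label{eq:tail}
\end{equation}
with equality when $\bw$ is periodic. This quantity is nonincreasing in $r$.

Let $W_e(l)$ be the number of $\bv'\in S_l(\bX_d,\bY_d)$ with $\bv'e\notin S_{l+1}(\bX_d,\bY_d)$. For every $l$,
\[
W_{o_1}(l)=\dots=W_{o_{q-3}}(l)\ge W_c(l)\ge W_a(l)=W_b(l).
\]
Indeed, if $\bv'c$ is a common subsequence then so is $\bv'a$, and exchanging $a$ with $b$ exchanges $\bX_d$ with $\bY_d$. By the rearrangement inequality, the contribution of each $l$ is largest when $\bw=\bw^*$.

Let $V^{(e)}$ be the part of $V_d$ that comes from sequences ending in $e$. Then
\[
V^{(o_i)}=0,\qquad V^{(c)}=sz^2V_{d-1},\qquad V^{(a)}=V^{(b)}=\tfrac12\bigl(V_d-V^{(c)}-z^{3d-1}\bigr),
\]
and $\sum_lW_e(l)s^lz^{3d-1-l}=V_d-zV^{(e)}/s$. Let $e_1,\dots,e_q$ be the period of $\bw^*$. The count for $\bw^*$ is obtained by applying $\ang{\cdot}_{m,\tau}$ to
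\[
\sum_{r=1}^qsz^{r-1}\bigl(V_d-zV^{(e_r)}/s\bigr)=V_d-\sum_{r=1}^qz^rV^{(e_r)}=G_0.
\]

\emph{2) Restricting the first symbol.} Keep $\bp$ empty, and put $T_e=|S_m^e(\bX_d\bw,\bY_d\bw)|$. In both sequences, $a$ and $b$ first appear before $c$, and $c$ first appears before every $o_i$. Hence
\begin{equation}
T_{o_i}\le T_c\le\min\{T_a,T_b\}.\label{eq:T}
\end{equation}
For $0\le j\le q-3$, we claim that every set $R$ of $q-j$ symbols satisfies
\begin{equation}
\sum_{e\in R}T_e\le\ang{U_j}_{m,\tau},\qquad U_j=G_0-sz^{3d-1}\sum_{r=q-3-j}^{q-4}z^r,\label{eq:U}
\end{equation}
with equality for $\bw=\bw^*$ and $R=\{a,b,c,o_1,\dots,o_{q-3-j}\}$. By~\eqref{eq:T}, we may assume that $R$ contains $a$, $b$, and $c$. The sequences beginning with these three symbols are those with $l\ge1$ in part 1), so their number is largest for $\bw^*$. The other symbols of $R$ have $l=0$, and~\eqref{eq:tail} bounds their total contribution by $\ang{sz^{3d-1}\sum_{r=0}^{q-4-j}z^r}_{m,\tau}$. This proves the claim.

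\emph{3) The case $\ell\ge1$.} Split by the first symbol. Use induction on $\ell$ for the symbols of $\bp$, and~\eqref{eq:U} for the others. The resulting bound is $\ang{G'_\ell}_{m,\tau}$, where $G_0'=G_0$ and
\[
G'_\ell=\sum_{r=1}^\ell sz^{r-1}G'_{\ell-r}+z^\ell U_\ell.
\]
It is attained by the stated $\bp$ and $\bw$. This recursion gives $G'_{\ell+1}=(s+z)G'_\ell-sz^{q+3d-4}$. Hence $G'_\ell=G_\ell$.
\end{proof}

\subsection{The binary alphabet}

Let $r+r'=2d-2$ with $r,r'\ge0$. We say that $\bx,\by\in\Sigma_2^n$ form an \emph{$(r,r')$-end pair} if $x_1\ne y_1$ and their doubles are exactly the following:
\begin{itemize}
\item the left block $2,4,\dots,2r$, lying in one of the two sequences;
\item the right block $n-2r',\dots,n-4,n-2$, also lying in one of the two sequences.
\end{itemize}
The pair is \emph{crossed} if the blocks lie in different sequences. The total number of doubles is even, so $x_n\ne y_n$.

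\begin{lemma}\label{lem:binary}
Let $m$ be large and $n=m+\tau$ with $0\le\tau\le t$. An $(r,r')$-end pair satisfies $|S_m(\bx,\by)|=\ang f_{m,\tau}$, where
\[
f=s^{2d}z^d\Lambda(P_r\overline P_{r'})\ \text{ if the pair is crossed},\qquad f=s^{2d}z^d\Lambda(P_rP_{r'})\ \text{ otherwise}.
\]
\end{lemma}

\begin{proof}
Assume that the left block lies in $\bx$. We embed a sequence $\bv\in\Sigma_2^m$ from the left, and never reach the right block. Say that we are in state $l\ge0$ if the two remaining suffixes begin with different symbols and the left block occupies positions $2,4,\dots,2l$ of the first one. Say that we are in state $-1$ if the left block has been passed and the suffixes begin with the same symbol. We start in state $r$ and stop in state $-1$.

In state $l\ge1$, the suffixes are $e\bar e\bar ee\cdots$ and $\bar ee\bar ee\cdots$. There are three possibilities:
\begin{itemize}
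\item reading $\bar e$ skips $(1,0)$ symbols of $(\bx,\by)$ and leads to state $l-1$;
\item reading $e\bar e$ skips $(0,1)$ symbols and leads to state $l-1$;
\item reading $ee$ skips $(2,2)$ symbols and leads to state $l-2$.
\end{itemize}
In state $0$, reading one symbol skips $(1,0)$ or $(0,1)$ symbols and leads to state $-1$.

Give weight $s$ to a symbol read, $z^{1/2}\omega$ to a symbol skipped in $\bx$, and $z^{1/2}\omega^{-1}$ to a symbol skipped in $\by$. By~\eqref{eq:P}, the prefixes $\bv_1$ at which we stop have total weight $s^{r+1}z^{(r+1)/2}P_r$. The same procedure from the right produces a suffix $\bv_3$. These suffixes have total weight $s^{r'+1}z^{(r'+1)/2}P_{r'}$, with $\overline P_{r'}$ in place of $P_{r'}$ if the pair is crossed.

Write $\bv=\bv_1\bv_2\bv_3$, and let $\alpha$ and $\beta$ be the total numbers of skipped symbols in $\bx$ and $\by$. The remaining middle parts of $\bx$ and $\by$ are alternating and begin with the same symbol, so one is a prefix of the other. The number of choices for $\bv_2$ is therefore $\ang{s^{|\bv_1|+|\bv_3|}z^{\max\{\alpha,\beta\}}}_{m,\tau}$. Finally, $z^{\max\{\alpha,\beta\}}=z^{(\alpha+\beta)/2}\Lambda(\omega^{\alpha-\beta})$.
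\end{proof}

\begin{lemma}\label{lem:compare}
Each series $f$ in Lemma~\ref{lem:binary} is tame and satisfies $f\equiv Cz^d+h^*z^{d+1}\pmod{z^{d+2}}$. The coefficient of $z^{d+2}$ is strictly largest for the crossed $(d-1,d-1)$-end pair, for which $f=F_{2,d}$.
\end{lemma}

\begin{proof}
Tameness is immediate from~\eqref{eq:P}. Put $\rho=\omega+\omega^{-1}$. By induction,
\begin{equation}
P_r\equiv\rho^{r+1}+rz(\rho^{r-1}-\omega^{-1}\rho^r)\pmod{z^2}.\label{eq:Pexp}
\end{equation}
Modulo $z^2$, both $\Lambda(P_rP_{r'})$ and $\Lambda(P_r\overline P_{r'})$ therefore equal
\[
C+2\binom{2d}{d+1}z+(2d-2)(B-C/2)z.
\]
Multiplying by $s^{2d}\equiv1-2dz$ gives the first assertion.

We first compare crossed and uncrossed pairs. Since $\Lambda(\overline Q)=\Lambda(Q)$ for every $Q$, Eq.~\eqref{eq:Pexp} gives, modulo $z^3$,
\begin{align}
\Lambda(P_r\overline P_{r'})-\Lambda(P_rP_{r'})&=-\tfrac12\Lambda\bigl((P_r-\overline P_r)(P_{r'}-\overline P_{r'})\bigr)\nonumber\\
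&\equiv-\tfrac12rr'z^2\,[\omega^0](\rho^2-4)\rho^{2d-2}=\frac{rr'B}{d}z^2.\label{eq:cross}
\end{align}

We next compare uncrossed pairs. For $r'\ge r+2$, let $Q(r,r')=P_{r+1}P_{r'-1}-P_rP_{r'}$. By~\eqref{eq:P}, $Q(r,r')=-zQ(r-1,r'-1)$ for $r\ge0$, and
\[
Q(-1,j)=(1-s)\omega^{-1}P_{j-1}-zP_{j-2}\equiv z(\omega^{-1}\rho^j-\rho^{j-1})\pmod{z^2}.
\]
Thus $z^{r+2}$ divides $Q(r,r')$. It follows that all $\Lambda(P_rP_{r'})$ with $r,r'\ge1$ agree modulo $z^3$, and that $\Lambda(P_0P_{2d-2})$ exceeds their common value by $\binom{2d-4}{d-1}z^2$ modulo $z^3$.

The gain in~\eqref{eq:cross} is largest exactly when $r=r'=d-1$. It then equals $(d-1)^2B/d\ge B/2>\binom{2d-4}{d-1}$.
\end{proof}

\begin{theorem}\label{thm:lower}
For every $q\ge2$, if $n-t$ is large, then $N_q(n,d,t)\ge\ang{F_{q,d}}_{n-t,t}$.
\end{theorem}

\begin{proof}
For $q\ge3$, use the pair of Lemma~\ref{lem:ternary}. Take $\ell=q-3$ if $t\ge q+d$. Otherwise take $\ell=0$ and use the equality case of~\eqref{eq:mono}. For $q=2$, use the crossed $(d-1,d-1)$-end pair. Its distance is at least $d$, by Lemma~\ref{lem:binary} with $\tau=d-1$.
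\end{proof}

\section{The Upper Bound}\label{sec5}

We first determine the full pairs of largest excess. Define $\eta_{i0}=\eta_{0j}=0$ and
\[
\eta_{ij}=\eta_{i-1,j}+\eta_{i,j-1}-C_{ij}+C_{i-1,j-1}\qquad(i,j\ge1).
\]
By~\eqref{eq:paths}, $\eta_{dd}=-\Omega+(2d-1)B$, which is $h^*$ when $q\ge3$. By symmetry, $\eta_{d,d-1}=\eta_{d-1,d}=(\eta_{dd}+C-B)/2$.

\begin{lemma}\label{lem:struct3}
Let $q\ge3$. Every full $(i,j)$-pair has excess at most $\eta_{ij}$. A full $(d,d)$-pair of excess $\eta_{dd}$ has the form $(\bp\bX_d\bw,\bp\bY_d\bw)$ after renaming the symbols.
\end{lemma}

\begin{proof}
The bound follows from Lemma~\ref{lem:fork} by induction on the total length. Call a full pair \emph{tight} if it attains the bound. Removing a common first symbol from a tight pair with $i,j\ge1$ leaves a tight pair. A tight fork has tight children, and it has $\nu=C_{i-1,j-1}$.

We claim that a tight fork with $i,j\ge2$ has the form
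\begin{equation}
(abca\cdots,\ bacb\cdots)\qquad\text{with $a,b,c$ distinct.}\label{eq:claim}
\end{equation}
Write it as $(ab\bx'',ba\by'')$. Since $\nu=C_{i-1,j-1}$, the pair $(\bx'',\by'')$ is full, and none of its LCSs begins with $a$ or $b$. By Lemma~\ref{lem:fork}, the first symbol of $\bx''$ begins one of these LCSs, and so does the first symbol of $\by''$. Neither symbol is therefore $a$ or $b$. Hence both children $(b\bx'',\by'')$ and $(\bx'',a\by'')$ are forks. This forces $\bx''=ca\cdots$ and $\by''=cb\cdots$, proving~\eqref{eq:claim}.

We now show by induction on $j\ge1$ that a tight fork of type $(j,j)$ is $(\bX_j\bw,\bY_j\bw)$, up to renaming. For $j=1$, the condition $\nu=1$ says that $\bx''=\by''$. For $j\ge2$, write the fork as $(abc\hat\bx,bac\hat\by)$. Its child $(bc\hat\bx,c\hat\by)$ is a tight fork of type $(j,j-1)$, and has $(\hat\bx,\hat\by)$ as a child. By~\eqref{eq:claim}, $\hat\bx$ begins with $a$ and $\hat\by$ begins with $b$, so $(\hat\bx,\hat\by)$ is a tight fork of type $(j-1,j-1)$. By induction,
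\[
\hat\bx=(abc')^{j-2}ab\,\bw,\qquad \hat\by=(bac')^{j-2}ba\,\bw.
\]
If $j\ge3$, applying~\eqref{eq:claim} to $(bc\hat\bx,c\hat\by)=(bcab\cdots,cbac'\cdots)$ gives $c'=c$.
\end{proof}

The binary counterpart is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:struct2}
Let $q=2$ and $n>(2d-1)(d+2)$. Every full $(d,d)$-pair of length $n$ has excess at most $h^*$, and equality is possible only for end pairs.
\end{lemma}

For $q\ge3$, it remains to optimize over the common prefix and suffix.

\begin{lemma}\label{lem:prefix}
Let $q\ge3$ and $F=F_{q,d}$, and let $|\bw|-t$ be large. For every $\bp$ and every $\tau\le t$, with $m=|\bp|+3d-1+|\bw|-\tau$, we have
\[
|S_m(\bp\bX_d\bw,\bp\bY_d\bw)|\le\ang F_{m,\tau}.
\]
\end{lemma}

\begin{proof}
We use induction on $|\bp|$, with $\bw$ fixed. Every value of $m$ that occurs is large. Apply Lemma~\ref{lem:est} to $F$, $(1-z)F$, and $(s-z)F$, each divided by $z^d$. It shows that $\ang F_{m,\tau}$ is nonnegative and nondecreasing in $\tau\le t$, and that $\ang{zF}_{m,\tau}\le\ang{sF}_{m,\tau}$.

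If $\bp$ consists of at most $q-3$ distinct symbols without repetition, then Lemma~\ref{lem:ternary} and~\eqref{eq:mono} apply. Otherwise, let $j$ be the number of different symbols in $\bp$. The $r$th of them first appears at a position at least $r$. By induction, it begins at most $\ang{sz^{r-1}F}_{m,\tau}$ common subsequences. Since $s\phi=1$, it suffices to bound the number of remaining common subsequences by
\begin{equation}
\ang{s(z^j+\dots+z^{q-1})F}_{m,\tau}.\label{eq:rest}
\end{equation}
These remaining sequences lie in $S_m(\bX_d\bw,\bY_d\bw)$ and begin with one of $q-j$ symbols. If $j=q$, there are none. For $j<q$ we consider two cases.

\emph{Case 1: $|\bp|>j$.} By the case of an empty prefix, their number is at most
\[
\ang{z^{|\bp|}F}_{m,\tau}\le\ang{z^{j+1}F}_{m,\tau}\le\ang{sz^jF}_{m,\tau},
\]
which is at most~\eqref{eq:rest}.

\emph{Case 2: $|\bp|=j\in\{q-2,q-1\}$.} Put $u=\tau-j-d$ and $E_r=E(m,u-r)$. We may assume that $u\ge0$. By~\eqref{eq:T}, the number in question is at most $\max\{T_a,T_b\}$ if $j=q-1$, and at most $T_a+T_b$ if $j=q-2$. Apply Lemmas~\ref{lem:lift} and~\ref{lem:struct3} to the two children of the fork $(\bX_d\bw,\bY_d\bw)$. We obtain
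\begin{align*}
T_a,\,T_b&\le\tfrac C2E(m-1,u)+\eta_{d,d-1}E(m-1,u-1)+O(E_2)\\
&=\tfrac12\bigl(CE_0+(h^*-B)E_1\bigr)+O(E_2).
\end{align*}
If $j=q-1$, then~\eqref{eq:rest} equals $CE_0+O(E_1)$. If $j=q-2$, it equals $CE_0+h^*E_1+O(E_2)$, by~\eqref{eq:Gexp} and $s(1+z)\equiv1\pmod{z^2}$. In both cases the required inequality follows from Lemma~\ref{lem:est}, part 1).
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
There is an absolute constant $K$ such that, for all $q\ge2$, $t\ge d\ge2$, and $n\ge K^dt$,
\[
N_q(n,d,t)=[z^t]\,\frac{F_{q,d}\,\phi^{\,n-t}}{1-z},
\]
where $F_{q,d}$ is given by~\eqref{eq:Fq} and~\eqref{eq:F2}. If $q\ge3$ and $t\ge d+1$, then every extremal pair has the form $(\bp\bX_d\bw,\bp\bY_d\bw)$, up to renaming the symbols. If $q=2$ and $t\ge d+2$, then the extremal pairs are exactly the crossed $(d-1,d-1)$-end pairs.
\end{theorem}

\begin{proof}
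Choose $K$ so that $n/4$ is large. Put $m=n-t$, $F=F_{q,d}$, and $E_r=E(m,t-d-r)$. Theorem~\ref{thm:lower} gives the lower bound. By~\eqref{eq:Gexp} and Lemmas~\ref{lem:est} and~\ref{lem:compare},
\[
\ang F_{m,t}=CE_0+h^*E_1+O(E_2).
\]
For $t=d$ this equals $C$, and Theorem~\ref{thm:SG} gives the upper bound. Now let $t>d$, so that $E_1>0$, and let $d_L(\bx,\by)\ge d$. By Lemmas~\ref{lem:struct3} and~\ref{lem:struct2}, one of the following three cases holds.

\emph{Case A: the pair is not full.} Lemma~\ref{lem:lift} gives
\[
|S_m(\bx,\by)|\le(C-1)E_0+O(E_1)<\ang F_{m,t}.
\]

\emph{Case B: the pair is full and $h(\bx,\by)\le h^*-1$.} Lemma~\ref{lem:lift} gives
\[
|S_m(\bx,\by)|\le CE_0+(h^*-1)E_1+O(E_2)<\ang F_{m,t}.
\]

\emph{Case C: the pair is full and $h(\bx,\by)=h^*$.} If $q\ge3$, the pair is $(\bp\bX_d\bw,\bp\bY_d\bw)$ by Lemma~\ref{lem:struct3}. The reversal of $\bX_d$ is $\bY_d$, so we may assume that $|\bp|\le|\bw|$. Then $|\bw|-t\ge n/4$, and Lemma~\ref{lem:prefix} applies.

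If $q=2$, the pair is an end pair by Lemma~\ref{lem:struct2}. Let $f$ be its series in Lemma~\ref{lem:binary}. Unless it is a crossed $(d-1,d-1)$-end pair, Lemma~\ref{lem:compare} shows that $F-f$ is $z^{d+2}$ times a tame series whose constant term is a positive integer. By Lemma~\ref{lem:est}, $\ang f_{m,t}\le\ang F_{m,t}$, and the inequality is strict when $t\ge d+2$.
\end{proof}

\begin{corollary}\label{cor}
Let $K$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item The formula of~\cite{WLF} for $N_q(n,2,t)$ holds for all $q\ge3$, $t\ge2$, and $n\ge\max\{K^2t,\,t+3q\}$. In particular, it holds for $n>ktq$ with $k$ an absolute constant.
\item For $q\ge2$, $t\ge d\ge2$, and $n>K^dt$,
\[
N_q(n,d,t)=\sum_{r=0}^{q-1}N_q(n-1-r,d,t-r),
\]
where terms of radius less than $d$ are zero. For $q=2$, this is the conjecture of~\cite{PGK}.
\item Eq.~\eqref{eq:dplus1} holds for $n\ge K^d(d+1)$.
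\end{enumerate}
\end{corollary}

\begin{proof}
For $n\ge t+3q$, it is shown in~\cite{WLF} that their formula equals the intersection size of the pair in Lemma~\ref{lem:ternary} with $d=2$ and $\ell=q-3$. This gives 1). Part 2) follows from $\phi^m=(1+\dots+z^{q-1})\phi^{m-1}$. For $t=d+1$, the theorem gives $C(n-d)+h^*$, and~\eqref{eq:hstar} yields 3).
\end{proof}

\begin{remark}
For $q=d=2$, we have $F_{2,2}=z^2(3s^2+2s^3-s^4+2s^5)$, which is the formula of~\cite{GY}. For $d=3$ and $t=4$, Eq.~\eqref{eq:dplus1} gives $20n-166$ for $q=2$, as in~\cite{WFLF}, and $20n-120$ for $q\ge3$. The pair used in~\cite{WFLF} is a crossed $(3,1)$-end pair, so the lower bound given there is not tight for $t\ge5$ and large $n$. For instance, that bound is $10n^2-196n+1012$ when $t=5$, whereas $N_2(n,3,5)=10n^2-196n+1014$.
\end{remark}

\begin{remark}\label{rem:sharp}
The threshold must grow linearly with $t$. Let $d=2$, $t\ge4$, and $q\ge n=2t-2$. The right side of~\eqref{eq:main} is then
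\[
6\binom{n-4}{t-2}+2\binom{n-4}{t-3}+\binom{n-4}{t-4}.
\]
The pair $(0,1,2,3,4,\dots,n-1)$ and $(1,0,3,2,4,\dots,n-1)$ has distance $2$. Its intersection size is
\[
4\binom{n-4}{t-2}+4\binom{n-4}{t-3}+\binom{n-4}{t-4},
\]
which is larger.
\end{remark}

\section{Conclusion}\label{sec6}

We have determined $N_q(n,d,t)$ for every alphabet size, minimum distance, and radius, in the range $n\ge K^dt$. For $q\ge3$, the extremal pairs with $t>d$ differ in a single block of length $3d-1$ over three symbols. For $q=2$ and $t\ge d+2$, the extremal pairs are nearly alternating, with $d-1$ doubles at the start of one sequence and $d-1$ doubles at the end of the other.

Two questions remain open. The first is whether $K^d$ can be replaced by a polynomial in $d$, or by an absolute constant. Our proof loses an exponential factor because it only uses that a nonoptimal pair falls short by at least one common subsequence at radius $d$ or $d+1$. The second is the value of $N_q(n,d,t)$ below the threshold, where Remark~\ref{rem:sharp} shows that other pairs can be better.

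\appendices
\section{Proof of Lemma~\ref{lem:struct2}}\label{app}

Let $(\bx,\by)$ be a full binary $(d,d)$-pair of length $n$. We proceed in four steps.

\emph{1) The excess as a count of doubles.}
Read an LCS from left to right, using leftmost embeddings. After each prefix we are at a \emph{position} $(\alpha,\beta)$, where $\alpha$ and $\beta$ are the last indices used in $\bx$ and $\by$. By Lemma~\ref{lem:fork}, the remaining suffixes form a full $(i,j)$-pair. We call $(i,j)$ the current type, and call it \emph{interior} if $i,j\ge1$. At an interior type, $\alpha-\beta=j-i$.

At a fork there are two moves. Step $\sI$ goes to $(\alpha+2,\beta+1)$ and lowers $i$, and step $\sJ$ goes to $(\alpha+1,\beta+2)$ and lowers $j$. Once $i=0$, the rest of the LCS is the rest of $\bx$, and similarly for $j=0$. Adding forced steps along the axes identifies the LCSs with the $C$ lattice paths from $(d,d)$ to $(0,0)$. Number the steps $0,\dots,2d-1$. A fork at which step $e$ is taken has \emph{level} $e=2d-i-j$.

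Call a double $w_l=w_{l+1}$ of an LCS \emph{charged} if $w_l$ is not read at a fork. Let $\delta$ be the total number of charged doubles over all LCSs. For binary sequences, the term $\nu$ in Lemma~\ref{lem:fork} vanishes unless $k=1$. In that case $\nu=1$, and the fork has type $(1,1)$ and position $(n-2,n-2)$. Unrolling Lemma~\ref{lem:fork} and using~\eqref{eq:paths}, we get
\[
h(\bx,\by)=-\Omega-\delta+\theta.
\]
Here $0\le\theta\le B$, and $\theta>0$ only if there is a fork at $(n-2,n-2)$. Put $g=C/2-B$, so that $0<g<B$. We must prove that $\delta-\theta\ge(2d-2)g$, with equality only for end pairs.

\emph{2) The positions of the forks.}
For a fork at $(\alpha,\beta)$, let $\xi$ be the least double of $\bx$ above $\alpha$, and let $\zeta$ be the least double of $\by$ above $\beta$. Missing values are taken to be $\infty$. By Lemma~\ref{lem:fork},
\begin{equation}
\xi\ge\alpha+2,\qquad\zeta\ge\beta+2.\label{eq:gap}
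\end{equation}
There is one fork on level $0$. Suppose that all forks on some level $e\le2d-3$ have the same values $\xi_e$ and $\zeta_e$, and consider a step from one of them to an interior type $(i,j)$.

After a nonempty prefix we have $x_\alpha=y_\beta$. So the next symbols differ if and only if exactly one of $\alpha,\beta$ is a double of its sequence. The reading therefore advances along a diagonal until $\alpha=\xi_e$ or $\beta=\zeta_e$. One of these occurs, because another fork must be reached. Which one occurs first is decided by
\[
\Delta=(\xi_e-\alpha)-(\zeta_e-\beta)=\xi_e-\zeta_e-(j-i).
\]
If $\Delta<0$, the next fork has $\alpha=\xi_e$, and $\Delta\ne-1$ by~\eqref{eq:gap}. If $\Delta>0$, it has $\beta=\zeta_e$, and $\Delta\ne1$. If $\Delta=0$, both doubles are passed together, and we speak of a \emph{collision}.

We claim that a collision is possible only for the type $(1,1)$. Any other interior type on level $e+1$ can be entered from a fork whose type $(i',j')$ has $i',j'\ge2$. By symmetry, suppose that it is entered by step $\sJ$. If $\Delta=0$, the suffixes at that fork are
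\[
\bu\,f\,\bx^*\qquad\text{and}\qquad\bar u_1\,\bu\,f\,\by^*=\bu'\,\bar f\,f\,f\,\by^*,
\]
where $\bu=u_1\bu'$ is alternating, has length at least $2$, and ends with the symbol $f$. Take step $\sI$ instead. After reading $\bu'$, we reach $(f\bx^*,\bar fff\by^*)$, which is a fork of type $(i'-1,j')$. Hence $\bx^*$ begins with $\bar f$. Reading $f$ leads to $(\bx^*,f\by^*)$, which is a fork of type $(i'-1,j'-1)$. So the original suffixes have an LCS $\bu'f\bv$ in which $\bv$ begins with $\bar f$. Then $\bv\preceq\bx^*$ and $\bv\preceq\by^*$, and $\bu f\bv$ is a longer common subsequence. This contradiction proves the claim.

Between neighboring types on a level, $\Delta$ changes by $2$. In the absence of a collision, there are therefore only two possibilities.
\begin{itemize}
\item All types have $\Delta\le-2$. We call $e+1$ an \emph{$\bx$-level}. All its forks have $\alpha=\gamma_{e+1}:=\xi_e$. They share the value $\xi_{e+1}$, which is the next double of $\bx$, and the value $\zeta_{e+1}=\zeta_e$.
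\item All types have $\Delta\ge2$. We call $e+1$ a \emph{$\by$-level}, and the same holds with the roles exchanged.
\end{itemize}
Call such levels \emph{regular}. By induction, levels $1,\dots,2d-3$ are regular, and level $2d-2$ is either regular or preceded by a collision.

We record one consequence. A fork on level $e\le2d-3$ has an interior child. If the fork has $\alpha+2=\xi_e$, then this child has $\Delta\le1$. Therefore:
\begin{equation}
\text{if a fork on level $e$ has $\alpha+2=\xi_e$ and level $e+1$ is regular, then it is an $\bx$-level.}\label{eq:next}
\end{equation}

\emph{3) The doubles produced by one level.}
Let $e$ be an $\bx$-level. Alternatively, let $e=2d-1$, and assume that level $2d-2$ is regular and that $\xi_{2d-2}<\infty$. In both situations put $\gamma=\xi_{e-1}$.

Each of the $C/2$ LCSs whose step $e$ is $\sJ$ uses the indices $\gamma$ and $\gamma+1$ of $\bx$, and so contains a double. This is clear if step $e$ is taken at a fork. If the step is forced, then the path reached $i=0$ by a step from some level $e'<e$. From an index at most $\xi_{e'}\le\gamma$ onward, it uses every index of $\bx$.

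This double is uncharged only if $x_\gamma$ is read at a fork, say on level $e'<e$. By~\eqref{eq:gap}, the step taken there is $\sI$, and $\alpha+2=\gamma=\xi_{e'}$. If $e'<e-1$, then~\eqref{eq:next} gives $\xi_{e-1}\ge\xi_{e'+1}>\gamma$, which is false. So $e'=e-1$, and steps $e-1$ and $e$ are $\sI\sJ$. Exactly $B$ paths have these two steps, and every type of fork on level $e-1$ is visited by one of them.

Thus $e$ produces $C/2-\sigma_e$ charged doubles, where $0\le\sigma_e\le B$. Moreover:
\begin{itemize}
\item $\sigma_e>0$ only if some fork on level $e-1$ has $\alpha=\gamma-2$;
\item $\sigma_e=B$ only if all forks on level $e-1$ have $\alpha=\gamma-2$.
\end{itemize}
The symmetric statements hold for $\by$.

Within one LCS, different values of $e$ produce different doubles. If step $e$ is taken at a fork, then the second symbol of the double is read at that fork. If step $e$ is forced, then the second symbol is read after the last fork. All forced steps of a path are of the same kind, so they refer to distinct doubles of the same sequence.

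\emph{4) Summation.} We distinguish four cases.

\emph{Case A: there is a collision.} Levels $1,\dots,2d-3$ contribute at least $(2d-3)g$ to $\delta$. Each of the $2B$ LCSs through the type $(1,1)$ has a further double at the collision. It is charged, because by~\eqref{eq:gap} a step from a fork never ends at a double of both sequences. Hence $\delta-\theta\ge(2d-3)g+B>(2d-2)g$.

In the remaining cases, levels $1,\dots,2d-2$ are regular.

\emph{Case B: $\xi_{2d-2}$ or $\zeta_{2d-2}$ is finite.} Then $\theta=0$. Part 3) applies also to $e=2d-1$, so $\delta\ge(2d-1)g$.

\emph{Case C: $x_1=y_1$.} The last symbol of the longest common prefix is repeated in $C/2$ LCSs. These doubles are charged, and they have not been counted in part 3). Hence $\delta-\theta\ge(2d-2)g+C/2-B=(2d-1)g$.

\emph{Case D: none of the above holds.} The doubles of $\bx$ and $\by$ are then exactly $\gamma_1,\dots,\gamma_{2d-2}$. Put $\gamma_0=0$, $\gamma_{2d-1}=n$, and $\sigma_{2d-1}=\theta$. We have
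\[
\delta-\theta\ge(2d-2)\frac C2-\sum_{e=1}^{2d-1}\sigma_e.
\]
Both coordinates of a fork on level $e$ are within $d$ of $\gamma_e$. So $\sigma_e>0$ implies $\gamma_e\le\gamma_{e-1}+d+2$. Since $n>(2d-1)(d+2)$, some $\sigma_{r+1}$ vanishes. This proves $\delta-\theta\ge(2d-2)g$.

Equality requires $\sigma_e=B$ for every $e\ne r+1$. If $\sigma_1=B$, then $\gamma_1=2$. If $\sigma_{2d-1}=B$, then $\gamma_{2d-2}=n-2$. For $2\le e\le2d-2$, level $e-1$ has forks on at least two diagonals. So $\sigma_e=B$ forces levels $e-1$ and $e$ to be both $\bx$-levels or both $\by$-levels, with $\gamma_e=\gamma_{e-1}+2$. Consequently, $\gamma_1,\dots,\gamma_r$ form a left block and the remaining doubles form a right block. Thus $(\bx,\by)$ is an end pair. \hfill$\square$

\end{document}
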